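# Julia Sets of a Deformed Piece of Toda Lattice near an Integrable Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized logistic map deforms a piece of the two dimensional Toda lattice into a rational map of degree two. We determine its Julia set in the integrable limit for every fixed multiplier that is not a root of unity. When the integrable map is an irrational rotation, the Julia set fills a round annulus, and we compute the radii in terms of truncated Brjuno sums.

## 1. Introduction

Hirota's discrete two dimensional Toda equation [1] is equivalent to the KP hierarchy [2] and contains many other integrable systems. One way to learn what integrability means is to deform such an equation and follow the chaos while the deformation is switched off.

Saito, Saitoh, Konuma and Yoshida [3] turned this into a problem in one complex variable. A four-point piece of the lattice evolves by a Möbius map, and they deformed it into the generalized logistic map (GLM). For a Möbius multiplier $\mu$ with $|\mu|\neq1$, they showed that the Julia set lies within $O(\sqrt{|\epsilon|})$ of a single Möbius orbit, where $\epsilon$ measures the deformation. The same collapse was studied for coupled and higher dimensional maps [4, 5], and recently in terms of points of indeterminacy [6]. For general degenerating rational maps, the limits of the measures of maximal entropy are understood [7, 8]. These measures do not determine the limit of the Julia sets.

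The argument of [3] needs a contracting inverse map, and it breaks down at $|\mu|=1$, where small divisors appear. For quadratic polynomials, Yoccoz [9] and Buff and Chéritat [10, 11] showed that the Brjuno sum gives the size of the Siegel disc up to a bounded factor. The necessity of the Brjuno condition was recently proved for all polynomials by Dudko, Luo and Zhang [12] and for all rational maps by Geyer [13]. The estimate for necessity in [13] has constants depending on the map, including the coefficient of the Brjuno terms. The integrable limit requires estimates that stay sharp while the degree drops.

In this paper we obtain such estimates. Let $a=e^{2\pi i\alpha}$ and $b$ be the multipliers of the GLM at $0$ and $\infty$, and suppose that the map tends to an irrational rotation. We show that its Julia set $J$ is asymptotically a round annulus. If $|a|,|b|\le1$, the inner radius is

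$$\min_{z\in J}|z|=(1+o(1))\exp\Big(-\sum_n\frac1{q_n}\log^+\frac{|ab-1|}{\|q_n\alpha\|}\Big),$$

where the $q_n$ are the continued fraction denominators of $\operatorname{Re}\alpha$ and $\|\cdot\|$ is the distance to $\mathbb Z$. The outer radius has a symmetric expression. For the family of [3], in which $a=\mu$ is fixed, we settle every direction of approach.

The lower bound in Section 3 uses the counting method of Siegel, Brjuno and Davie [14]. The upper bound follows the parabolic explosion scheme of [10]. Its new ingredient, in Section 4, is a family of tilted parameter discs on which the explosion is controlled uniformly up to $|b|=1$. The results on Julia sets are in Section 5.

## 2. Generalized Logistic Map

The standard form of the GLM in [3] is $e^{i\theta}z(z+\lambda)/(1+\lambda'z)$. Rescaling $z$ by $-\lambda$ gives

$$f(z)=f_{a,b}(z)=az\,\frac{1-z}{1-abz},\qquad a=\lambda e^{i\theta},\quad b=\lambda'e^{-i\theta},\quad \epsilon=ab-1. \tag{1}$$

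At $\epsilon=0$ this is the integrable map $z\mapsto az$. We assume $\epsilon\ne0$ and put

$$r=\min_{J}|z|,\qquad R=\max_J|z|\le\infty .$$

We shall use the following properties. See [15, 16] for the standard theory.

1. The points $0$ and $\infty$ are fixed, with multipliers $a$ and $b$. The third fixed point is $z_*=(a-1)/(a-ab)$, with multiplier $(2-a-b)/(1-ab)$.

2. The map $z\mapsto1/(abz)$ conjugates $f_{a,b}$ to $f_{b,a}$. Hence $R(a,b)=1/(|ab|\,r(b,a))$.

3. There are at most two non-repelling cycles [17]. Suppose $|b|<1$, so that one critical point is attracted to $\infty$. If $a$ is a primitive $q$-th root of unity and $q\mid k$, then $0$ is a fixed point of $f^k$ of multiplicity exactly $q+1$.

4. If $|a|,|b|<1$, then $J$ is a Jordan curve. We orient it as the boundary of the basin of $0$. On $J$ the map is conjugate to angle doubling, so it has a unique cycle $Z_{p/q}$ of rotation number $p/q$ mod $1$ [18].

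5. Let $(a,b)$ tend to $(e^{2\pi ip/q},b_0)$ from within $|a|,|b|<1$, where $|b_0|<1$. Then the cycle of period $q$ which merges with $0$ is $Z_{p/q}$.

   Indeed, the angles of this cycle are locally constant in $b_0$, so we may take $b_0=0$. For the resulting polynomial, the external rays landing at the parabolic point are those of rotation number $p/q$. The other rays of period $q$ land at repelling points and persist under perturbation.

   By property 2, the cycle which merges with $\infty$ at $b=e^{2\pi ip/q}$, $|a|<1$, is $Z_{-p/q}$.

Except in Theorem 1, we fix $\mu=e^{2\pi i\alpha_0}$ with $\alpha_0$ real and irrational. The *integrable limit* and the symbol $o(1)$ refer to $(a,b)\to(\mu,\mu^{-1})$. We write $a=e^{2\pi i\alpha}$ and $b=e^{2\pi i\beta}$, with $\alpha\to\alpha_0$ and $\beta\to-\alpha_0$. The letters $c$ and $C$ denote positive constants.

Let $x=\operatorname{Re}\alpha$. Let $q_0<q_1<\cdots$ be the integers $q\geq1$ such that $\|qx\|<\|jx\|$ for all $1\le j<q$, and let $p_n$ be the integer nearest to $q_nx$. These give the convergents $p_n/q_n$ of $x$, finite in number if $x$ is rational. They satisfy

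$$q_{n+2}\ge2q_n,\qquad \|jx\|\ge\frac1{2q_n}\quad(1\le j<q_n). \tag{2}$$

For $|a|\le1$ and $s>0$ define the truncated Brjuno sum

$$B(a,s)=\sum_n\frac1{q_n}\log^+\frac{s}{\|q_n\alpha\|}\in[0,\infty]. \tag{3}$$

The sum $B(b,s)$ is defined in the same way from $\beta$.

Since $\alpha_0$ is irrational, the least $q_n$ with $\|q_n\alpha\|<C|\epsilon|$ tends to infinity in the integrable limit. By (2), for every fixed $C\geq 1$,

$$\sum_{\|q_n\alpha\|<C|\epsilon|}\frac{1+\log q_n}{q_n}=o(1),\qquad B(a,C|\epsilon|)=B(a,|\epsilon|)+o(1). \tag{4}$$

For $a=\mu$ we have $1/(2q_{n+1})<\|q_n\alpha_0\|<1/q_{n+1}$. Thus $B(\mu,s)\to0$ as $s\to0$ if $\alpha_0$ is a Brjuno number, that is, if $\sum(\log q_{n+1})/q_n<\infty$. Otherwise $B(\mu,s)=\infty$ for every $s$.

## 3. Small Divisors

We first find a disc which the Julia set cannot enter.

**Proposition 1.** *In the integrable limit with $|a|\le1$,*

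$$r\ge(1-o(1))\,e^{-B(a,|\epsilon|)}.$$

*Proof.* We may assume that the sum is finite. By (1),

$$f(z)=az+a\epsilon\sum_{m\ge2}(1+\epsilon)^{m-2}z^m .$$

The formal solution $h(z)=z+\sum_{k\ge2} h_kz^k$ of $h(az)=f(h(z))$ therefore has coefficients

$$h_k=\sum_{T}\prod_{v}\frac{\epsilon(1+\epsilon)^{m_v-2}}{a^{j_v}-1}.$$

Here $T$ runs over the planar rooted trees with $k$ leaves whose internal vertices $v$ have $m_v\ge2$ children. The integer $j_v$ is the number of leaves descending from $v$, minus one. Equivalently, $j_v$ is the sum of $m_w-1$ over $v$ and its internal descendants $w$.

Since $\operatorname{Im}\alpha\ge0$, we have $|a^j-1|\ge c\min(1,\|j\alpha\|)$. Fix a small $\tau>0$ and put $s=|\epsilon|/(c\tau)$. Once $s\le1$,

$$\frac{|\epsilon|}{|a^j-1|}\le\tau\max\Big(1,\frac{s}{\|j\alpha\|}\Big). \tag{5}$$

Fix a tree and $t>0$. Call $v$ *resonant* if $\|j_v\alpha\|<t$, and let $N(t)$ be the number of resonant vertices. Let $Q=Q(t)$ be the least $j\geq1$ with $\|j\alpha\|<2t$. If there is no such $j$, put $Q=\infty$; then $N(t)=0$. Otherwise $Q$ is one of the $q_n$, because $\|j\alpha\|^2=\|jx\|^2+(j\operatorname{Im}\alpha)^2$. We claim that

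$$N(t)\le(k-1)\Big(\frac1{Q(t)}+8t\Big). \tag{6}$$

For a resonant $v$, let $w_1,\dots,w_l$ be its nearest resonant descendants, and put $j'_v=j_v-\sum_i j_{w_i}\ge1$. Then (6) follows from two facts.

1. The $j'_v$ have sum at most $k-1$. So at most $(k-1)/Q$ resonant vertices have $j'_v\ge Q$.

2. We have $\|j'_v\alpha\|<(l+1)t$. If $j'_v<Q$, then also $\|j'_v\alpha\|\ge\max(2t,1/(2Q))$ by (2), so
$$l\ge\ell:=\max\big(2,\,1/(4Qt)\big).$$
Each vertex occurs as a $w_i$ at most once, so there are at most $N(t)/\ell$ such vertices.

Together they give $N(t)\le(k-1)/Q+N(t)/\ell$. Hence $N(t)\le(k-1)(1+2/\ell)/Q$, which implies (6).

Integrating (6), we obtain

$$\sum_v\log^+\frac{s}{\|j_v\alpha\|}=\int_0^sN(t)\frac{dt}t\le(k-1)\big(B(a,2s)+8s\big).$$

Put $L=B(a,2s)+8s+|\epsilon|$. Then (5) gives $|h_k|\le\sigma_ke^{(k-1)L}$, where $\sigma_k$ is the sum of $\tau^{\#\{v\}}$ over the trees with $k$ leaves.

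The series $\sum_{k\ge1}\sigma_ku^k$ is the limit of the iteration $y\mapsto u+\tau y^2/(1-y)$ started at $y=0$. For $u=1-2\sqrt\tau$ this iteration preserves $[0,1-\sqrt\tau]$. Consequently

$$|h(z)-z|\le\sqrt\tau\,e^{-L}\qquad\text{for }|z|\le(1-2\sqrt\tau)e^{-L}.$$

The image under $h$ of this open disc is bounded and forward invariant, so it lies in the Fatou set. By Rouché's theorem it contains the disc of radius $(1-3\sqrt\tau)e^{-L}$. Finally $L=B(a,|\epsilon|)+o(1)$ by (4), and $\tau$ is arbitrary. ∎

## 4. Parabolic Cycles

For the opposite inequality we shall place periodic cycles close to $0$. We must follow them in the parameters, so we need to know where they can collide. Call $(a,b)$ *$q$-parabolic* if, for some $k\le q$, the iterate $f^k$ has a multiple fixed point other than $0$ and $\infty$.

**Lemma 1.** *If $|b|<1$ and $(a,b)$ is $q$-parabolic, then $|a|>1$, and there is a fraction $p'/q'$ with $q'<q$ such that*

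$$\Big|\alpha-\frac{p'}{q'}\Big|^2\le|\operatorname{Im}\alpha|\,\log\frac2{1-|b|}.$$

*Proof.* Property 3 gives $|a|>1$. One critical point lies in the parabolic basin, so the basin of $\infty$ is simply connected. On it, $f$ is conjugate to the Blaschke product $w(w+b)/(1+\bar bw)$. Near the complement of that basin, $f$ is quadratic-like, hence hybrid equivalent to a quadratic polynomial [19].

The repelling point $0$ therefore has a cycle of accesses from the basin of $\infty$, with some rotation number $p'/q'$. The key combinatorial lemma of [10] states that if the $k$-th iterate of a quadratic polynomial has a multiple fixed point, then fewer than $k$ rays land at a repelling fixed point. So $q'<q$.

Let $\Lambda$ be the multiplier of the corresponding cycle of the Blaschke product. Petersen's form [20] of the Pommerenke–Levin–Yoccoz inequality states that

$$|q'\log a-2\pi ip'|^2\le2\log|a|\,\log\Lambda$$

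for a suitable integer representative $p'$. It is the length–area inequality for an annulus of modulus $\pi/\log\Lambda$ in the torus $\mathbb C^*/a^{\mathbb Z}$. On the unit circle, the derivative of the Blaschke product has modulus at most $2/(1-|b|)$. Thus $\Lambda\le(2/(1-|b|))^{q'}$, and the lemma follows. ∎

Lemma 1 loses only a logarithm as $|b|\to1$. On the side $|a|<1$ we need an estimate linear in $\log(1/|a|)$, but its constant may be very small. We begin with polynomials.

**Lemma 2.** *Let $q$ be large and $P(z)=bz+z^2$. If $P^k$ has a multiple fixed point other than $0$ for some $k\le q$, then $|b|>1+e^{-q^6}$.*

*Proof.* Let $z_1,\dots,z_l$ be the parabolic cycle, so that $l\mid k$, and put $d=\min|z_i|$. We know that $|b|>1$. Suppose that $|b|\le1+e^{-q^6}$. Then all $|z_i|\le3$, and there are two cases.

1. *Suppose $d\ge e^{-q^4}$.* We use Douady's perturbation argument [21]. The polynomial
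$$T(z)=z\prod_i(1-z/z_i)^2$$
is bounded by $e^{3q^5}$ on $|z|\le10$. Put $\tilde P=P-2e^{-q^6}(b/|b|)\,T$. It has the same parabolic cycle as $P$, and $0$ is attracting for it.

   On $|z|\le10$ we have $|\tilde P-P|\le1$. Hence $\tilde P$ restricts to a proper map of degree two from a subset of $|z|<10$ onto $|z|<20$. This restriction has at most one critical point, which cannot be attracted to both cycles. This is a contradiction.

2. *Suppose $d<e^{-q^4}$.* Since $|P(z)|\le3|z|$ on the unit disc, all $|z_i|\le d_1:=3^qd$. From $\prod(b+z_i)=1$ we get $|b-\zeta|\le e^{O(q)}d$ for some $l$-th root of unity $\zeta$. Let $q'\le l$ be its order.

   Let $A(b)\in\mathbb Z[b]$ be the coefficient of $z^{q'+1}$ in $P^k$. For $|b|\le2$ we have $|P^k|\le1$ on $|z|\le3^{-q}$, so $|A|\le3^{q(q+1)}$ on that range of $b$.

   The function $P^k(z)-z$ has at least $2l+1\ge q'+2$ zeros in $|z|\le d_1$. By Schwarz's lemma it is at most $2(4\cdot3^qd_1)^{q'+2}$ on $|z|=d_1$. Cauchy's estimate gives $|A(b)|\le e^{O(q^2)}d$, and hence
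$$|A(\zeta)|\le e^{O(q^2)-q^4}.$$

   But $A(\zeta)\ne0$ by property 3. It is an algebraic integer with at most $q$ conjugates, each bounded by $3^{q(q+1)}$. Therefore $|A(\zeta)|\ge3^{-q^2(q+1)}$, a contradiction for large $q$. ∎

**Lemma 3.** *Let $q$ be large and $1/100\le|a|<1$. If $(a,b)$ is $q$-parabolic, then*

$$\log|b|\ge c\,e^{-q^6}\log(1/|a|).$$

*Proof.* We have $|b|>1$ by property 3. Recall that a $K$-quasiconformal conjugacy multiplies the logarithm of the modulus of a repelling multiplier by at most $K$.

Let $\kappa$ be the linearizing coordinate on the basin of $0$, and put $K=\log100/\log(1/|a|)$. The stretch $\kappa\mapsto\kappa|\kappa|^{K-1}$ defines an invariant complex structure on the basin. It yields a $K$-quasiconformal conjugacy from $f$ to a map

$$G(w)=\frac{w(w+b_1)}{1+a_1w},\qquad |a_1|=\frac1{100},\qquad \log|b_1|\le K\log|b|,$$

where the attracting point has been moved to $\infty$. If $|b_1|>2$ we are done.

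Otherwise $|G(w)|\ge7|w|$ for $|w|\ge10$, and $G$ is quadratic-like from a subdomain of $|w|<10$ onto $|w|<20$. The straightening theorem [19] conjugates it to $b_2z+z^2$, with dilatation at most a universal $K_0$. The multiplicity of a fixed point is a topological invariant, so Lemma 2 applies to $b_2$. Since $\log|b_2|\le K_0K\log|b|$, the claim follows. ∎

We now construct the parameter discs. Let $|a|,|b|<1$, with $(a,b)$ close to $(\mu,\mu^{-1})$. Put $\eta=\alpha+\beta$, so that $|\epsilon|\sim2\pi|\eta|$, and put

$$\rho_n=\min\big(|\eta|/4,\ q_n^{-12}\big).$$

Call $n$ *active* if $\|q_n\alpha\|<\rho_n$. Active indices have large $q_n$.

Fix an active $n$, and write $p/q=p_n/q_n$ and $M=e^{-q^7}$. For $t$ in the unit disc $\mathbb D$, let $f_t$ be the map with parameters

$$\alpha(t)=\frac pq+\rho_nt,\qquad \beta(t)=\beta-M\big(\alpha(t)-\alpha\big). \tag{7}$$

Our map $f$ is $f_{t_0}$, where $q|t_0|=\|q\alpha\|/\rho_n<1$. Since $|\alpha(t)-\alpha|\le|\eta|/2$, every $f_t$ has degree two.

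The purpose of the tilt $M$ is the inequality

$$\operatorname{Im}\beta(t)+M\operatorname{Im}\alpha(t)=\text{const}>0. \tag{8}$$

It keeps $\infty$ quantitatively attracting wherever $0$ is repelling.

**Lemma 4.** *The cycles $Z_{p_j/q_j}$ of $f$, for active $j<n$, continue holomorphically over $\mathbb D$ without meeting each other, $0$ or $\infty$. Moreover there is a holomorphic $\chi:\mathbb D\to\mathbb C$, vanishing only at $0$, such that $\{\chi(\xi):\xi^q=t\}$ is a cycle of $f_t$ of period $q$ for $t\ne0$. At $t=t_0$ this cycle is $Z_{p/q}$.*

*Proof.* First we show that no parameter on the disc is $q$-parabolic. Suppose that one is, and put $s=|\operatorname{Im}\alpha(t)|\le q^{-12}$.

1. If $\operatorname{Im}\alpha(t)\le0$, then $\operatorname{Im}\beta(t)>Ms$ by (8). Lemma 1 applies, so $s>0$, and $1-|b(t)|\ge Ms$. A fraction with denominator less than $q$ is at distance at least $1/(2q^2)$ from $\alpha(t)$. Hence
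$$\frac1{4q^4}\le s\log\frac2{Ms}\le\frac2{q^5},$$
which is false for large $q$.

2. If $\operatorname{Im}\alpha(t)>0$, Lemma 3 gives $-\operatorname{Im}\beta(t)\ge ce^{-q^6}s>Ms$. This contradicts (8).

So periodic points of period at most $q$ can collide only at $0$ or $\infty$.

A collision at $0$ occurs only for $t=0$, where $|b(0)|<1$ by (8). A collision at $\infty$ occurs for at most one value $t_1$, at which $\beta(t_1)=p'/q'$ with $q'\le q$. There $|a(t_1)|<1$, again by (8). By property 3, exactly one cycle takes part in each collision.

The set where $|a(t)|,|b(t)|<1$ is the intersection of $\mathbb D$ with a horizontal strip. It is convex, contains $t_0$, and has $0$ and $t_1$ on its boundary. By property 5, the cycles colliding at $0$ and $t_1$ are $Z_{p/q}$ and $Z_{-p'/q'}$ respectively.

For active $j\le n$,

$$|\beta(t)+p_j/q_j-\eta|\le|\beta(t)-\beta|+|\alpha-p_j/q_j|\le\tfrac34|\eta| .$$

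Thus $\beta(t)+p_j/q_j$ is never an integer, and $Z_{p_j/q_j}$ does not collide with $\infty$. It follows that the points of $Z_{p_j/q_j}$, $j<n$, have no monodromy, and that $Z_{p/q}$ branches only at $t=0$.

Near $t=0$ we have, with $A\neq0$,

$$f_t^q(z)-z=z\big(2\pi iq\rho_nt+Az^q+O(tz)+O(t^2)+O(z^{q+1})\big).$$

Substituting $t=\xi^q$ and $z=\xi y$ gives the equation $2\pi iq\rho_n+Ay^q+O(\xi)=0$. It has $q$ simple roots, permuted by the rotations of $\xi$ of order dividing $q$. One root defines $\chi(\xi)=\xi y(\xi)$ near $0$, and $\chi$ continues to all of $\mathbb D$. ∎

To measure the effect of such a cycle, let $\operatorname{rad}V=|\pi'(0)|$, where $\pi:(\mathbb D,0)\to(V,0)$ is a universal covering of a hyperbolic plane domain. This quantity increases with $V$. We quote two facts from [10].

* If $\phi:(U,0)\to(V,0)$ is holomorphic between hyperbolic plane domains, $S\subset U$ is finite, and $0\notin S\cup\phi(S)$, then
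$$\frac{\operatorname{rad}(V\setminus\phi(S))}{\operatorname{rad}V}\le\frac{\operatorname{rad}(U\setminus S)}{\operatorname{rad}U}. \tag{9}$$

* For $q\ge2$ and $0<|u|<1$,
$$\operatorname{rad}\big(\mathbb D\setminus\{\xi:\xi^q=u\}\big)\le e^{C/q}|u|^{1/q}. \tag{10}$$

The next lemma is a version of the main estimate of [10]. We prove it in the form we need.

**Lemma 5.** *Let $X(t)\subset\hat{\mathbb C}\setminus\{0\}$ be a finite set which moves holomorphically over $\mathbb D$ and contains $\infty$ and at least two other points. Put $V_t=\hat{\mathbb C}\setminus X(t)$. Let $q\ge2$, and let $\chi$ be holomorphic on $\mathbb D$, vanish exactly at $0$, and satisfy $\chi(\xi)\in V_{\xi^q}$. Then, for $0<|t|<1/q$ and $S=\{\xi:\xi^q=t\}$,*

$$\log\operatorname{rad}(V_t\setminus\chi(S))\le\log\operatorname{rad}V_t+\frac{\log(q|t|)+C}{q}.$$

*Proof.* By Słodkowski's theorem [22], the motion extends to a holomorphic motion $H_t$ of the sphere fixing $0$. Let $\pi:(\mathbb D,0)\to(V_0,0)$ be a universal covering. Pull back the Beltrami coefficient of $H_t$ by $\pi$, and extend it by zero outside $\mathbb D$. Let $W_t$ solve the resulting Beltrami equation, with $W_t(0)=0$ and $W_t(z)=z+O(1)$ at $\infty$.

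Then $\pi_t=H_t\circ\pi\circ W_t^{-1}$ is a holomorphic family of universal coverings $\tilde V_t:=W_t(\mathbb D)\to V_t$. So $\chi$ lifts to a holomorphic $\tilde\chi$ with $\tilde\chi(\xi)\in\tilde V_{\xi^q}$ and $\tilde\chi(0)=0$.

For $|z|=1$, the function $\log|W_t(z)|$ is harmonic in $t$ and vanishes at $t=0$. It is at most $\log4$ by Koebe's theorem. Harnack's inequality bounds its modulus by $6|t|$ for $|t|\le1/2$. Hence, for $|t|<1/q$,

$$\{|z|<e^{-6/q}\}\subset\tilde V_t\subset D:=\{|z|<e^{6/q}\}.$$

Thus $\tilde\chi$ maps $U=\{|\xi|^q<1/q\}$ into $D$. Using (9) and then (10),

$$\frac{\operatorname{rad}(V_t\setminus\chi(S))}{\operatorname{rad}V_t}\le\frac{\operatorname{rad}(\tilde V_t\setminus\tilde\chi(S))}{\operatorname{rad}\tilde V_t}\le e^{12/q}\,\frac{\operatorname{rad}(D\setminus\tilde\chi(S))}{\operatorname{rad}D}\le e^{C/q}(q|t|)^{1/q}.\qquad∎$$

## 5. Julia Sets

We start with the case treated in [3]. An elementary argument replaces the one-sided bound $O(\sqrt{|\epsilon|})$ by the exact order.

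**Theorem 1.** *Fix $a=\mu$ with $|\mu|>1$. As $\epsilon\to0$, the Hausdorff distance between $J$ and $J_0=\{0\}\cup\{\mu^{-n}:n\ge0\}$ lies between $c|\epsilon|$ and $C|\epsilon|$.*

*Proof.* Choose $1<R_0<|\mu|$. For small $\epsilon$ the region $|z|\ge R_0$ is attracted to $\infty$. The equation $f(z)=w$ reads

$$(z-1)(\mu z-w)=\epsilon wz .$$

For $|w|\le R_0$ its roots are uniformly separated, and equal $1+O(\epsilon)$ and $w/\mu+O(\epsilon)$. So $\Delta=\max_{z\in J}\operatorname{dist}(z,J_0)$ satisfies $\Delta\le\Delta/|\mu|+O(\epsilon)$, whence $\Delta=O(\epsilon)$.

Conversely, $0$ and its preimage $1$ lie in $J$. Pulling $1$ back repeatedly by the second root gives points of $J$ within $O(\epsilon)$ of every $\mu^{-n}$. For the lower bound, use the repelling fixed point $z_*=1+\epsilon/(\mu-1-\epsilon)$. ∎

The constants are locally uniform in $\mu$, so property 2 gives the corresponding result for $|\mu|<1$.

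We return to the irrational rotation. Write $\mathcal A(r,R)=\{r\le|z|\le R\}\subset\hat{\mathbb C}$, and let $d_H$ be the Hausdorff distance in the spherical metric.

**Proposition 2.** *In the integrable limit, $d_H(J,\mathcal A(r,R))\to0$. Moreover $r\le1+o(1)$ and $R\ge1-o(1)$.*

*Proof.* Let $K$ be the Hausdorff limit of $J$ along a sequence of parameters. Away from $z=1$, the maps converge locally uniformly to $z\mapsto\mu z$. We observe three facts.

1. The fixed point $z_*$ tends to $1$ and its multiplier tends to $\infty$. So $1\in K$.

2. If $w\in K$, then $w/\mu\in K$. For $w/\mu\ne1$ this follows from Hurwitz's theorem and the backward invariance of $J$. Since $K$ is closed, it is invariant under all rotations about $0$.

3. Suppose that $K$ misses a circle $|z|=u$ with $0<u<1$. Then eventually $f$ maps $J\cap\{|z|<u\}$ into itself. The iterates of a nonempty relatively open subset of $J$ cover $J$, including $z_*$. So this subset is empty, and $K$ misses the whole disc $|z|\le u$. The same argument applies to the exterior of a circle with $u>1$.

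Thus $K$ is a round annulus containing the unit circle, and its radii are the limits of $r$ and $R$. ∎

We can now prove the main result.

**Theorem 2.** *In the integrable limit with $|a|\le1$ and $|b|\le1$,*

$$r=(1+o(1))\,e^{-B(a,|\epsilon|)},\qquad R=(1+o(1))\,e^{B(b,|\epsilon|)}.$$

*In particular,*

$$d_H\Big(J,\ \mathcal A\big(e^{-B(a,|\epsilon|)},\,e^{B(b,|\epsilon|)}\big)\Big)\to0 .$$

*Proof.* By property 2 and Propositions 1 and 2, only the upper bound for $r$ remains.

Fix $\delta>0$. Let $x_0=1/(ab)$ be the pole of $f$, and let $x_{j+1}$ be the preimage of $x_j$ near $\mu^{-j-1}$. For fixed $m$, the set

$$X_*=\{\infty,x_0,\dots,x_{m-1}\}$$

moves holomorphically for $(a,b)$ near $(\mu,\mu^{-1})$. Its finite points are preimages of $\infty$, so they are not periodic.

We can choose $m\geq2$ so that $\operatorname{rad}(\hat{\mathbb C}\setminus X_*)\le e^{\delta}$ near $(\mu,\mu^{-1})$. Otherwise, Montel's and Hurwitz's theorems would give a limit of universal coverings which fixes $0$, has derivative of modulus at least $e^\delta$ there, and omits every $\mu^{-j}$. Being open, it would omit the unit circle, contrary to Schwarz's lemma.

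Suppose first that $|a|,|b|<1$. Add to $X_*$ the cycles $Z_{p_n/q_n}$, one at a time, for the active $n\le N$, and call the result $X_N$. At step $n$, Lemma 4 verifies the hypotheses of Lemma 5 on the disc (7). Since $q_n|t_0|=\|q_n\alpha\|/\rho_n$, we obtain

$$\log\operatorname{rad}(\hat{\mathbb C}\setminus X_N)\le\delta-\sum_{n\le N}\frac1{q_n}\log^+\frac{\rho_n}{\|q_n\alpha\|}+\sum_{n\text{ active}}\frac C{q_n}.$$

Now $\rho_n\ge c|\epsilon|q_n^{-12}$. By (4), replacing $\rho_n$ by $|\epsilon|$ and dropping the last sum costs $o(1)$, uniformly in $N$.

Let $B_N$ denote the partial sum of (3) over $n\le N$, with $s=|\epsilon|$. A domain contains no disc about $0$ of radius larger than its conformal radius. So, in a neighbourhood of $(\mu,\mu^{-1})$ independent of $N$, there is a point $z\ne0$ with

$$|z|\le e^{2\delta-B_N} \tag{11}$$

which either has period at most $q_N$ or satisfies $f^m(z)=\infty$.

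For $|a|,|b|\le1$, apply this to $(ua,ub)$ and let $u\uparrow1$. The $q_n$ do not change, and the partial sums converge. We get a point $z$ satisfying (11) which is periodic or a preimage of $\infty$. If $z=0$, then $0$ is a multiple fixed point of an iterate, so $0\in J$.

If $0\in J$, then $r=0$ and there is nothing to prove. Otherwise $z\ne0$, and the Fatou component of $0$ is an attracting basin or a Siegel disc. Such a component contains no other periodic point and no preimage of $\infty$. Hence $r\le|z|$.

Letting $N$ increase gives $r\le e^{2\delta-B(a,|\epsilon|)}$, and $\delta$ is arbitrary. ∎

In [3] the parameters $\lambda$ and $\theta$ are fixed while $\lambda'$ varies. For that family no restriction on $b$ is needed.

**Theorem 3.** *Fix $a=\mu=e^{2\pi i\alpha_0}$ with $\alpha_0$ real and irrational, and let $b=(1+\epsilon)/\mu$. As $\epsilon\to0$ in any manner, $d_H(J,\mathcal A(r_0,R_\epsilon))\to0$, where*

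$$r_0=\begin{cases}1,&\alpha_0\text{ Brjuno},\\0,&\text{otherwise},\end{cases}\qquad R_\epsilon=\begin{cases}e^{B(b,|\epsilon|)},&|b|\le1,\\ \infty,&|b|>1.\end{cases}$$

*The Hausdorff cluster points of $J$ are exactly the sets $\mathcal A(r_0,R)$ with $1\le R\le\infty$.*

*Proof.* If $\alpha_0$ is Brjuno, Propositions 1 and 2 give $r\to1$. If not, then $0\in J$. This follows from Theorem 2 when $|b|\le1$. When $|b|>1$ we use Geyer's theorem [13, Theorem 1.1], that an irrationally indifferent cycle of a rational map of degree at least two is linearizable only if its rotation number is Brjuno. This is our only use of [13].

The outer radius is given by Theorem 2 if $|b|\le1$. If $|b|>1$, then $\infty\in J$. Proposition 2 now gives the first assertion.

For the second, take $\beta=-p/q+iy$, where $p/q$ is a convergent of $\alpha_0$ and $0<y\le q^{-2}$. Then $|\epsilon|=O(q^{-2})$, while $\|j\beta\|\ge1/q$ for $1\le j<q$. For large $q$ only one term of (3) survives:

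$$B(b,|\epsilon|)=\frac1q\log^+\frac{|\epsilon|}{qy}.$$

As $y$ decreases from $q^{-2}$ to $0$, this takes every value in $[0,\infty)$. Letting $q\to\infty$ gives every finite $R\geq1$, and $|b|>1$ gives $R=\infty$. ∎

We close with two illustrations.

1. Keep $a=\mu$, and let $b$ approach the unit circle non-tangentially. For $|b|<1$ we have $\|q\beta\|\ge cq|\epsilon|$, so $B(b,|\epsilon|)=0$ eventually. Four limits occur:

| | $\lvert b\rvert<1$ | $\lvert b\rvert>1$ |
|---|---|---|
| $\alpha_0$ Brjuno | the unit circle | $\lvert z\rvert\ge1$ |
| $\alpha_0$ not Brjuno | $\lvert z\rvert\le1$ | the whole sphere |

2. Let $p/q$ and $p'/q'$ be consecutive convergents of $\alpha_0$. For $T,T'\ge0$ put
$$\alpha=\frac pq+\frac{i\,e^{-qT}}{q^2q'},\qquad \beta=-\frac{p'}{q'}+\frac{i\,e^{-q'T'}}{qq'^2}.$$
Then $|\epsilon|$ is comparable to $1/(qq')$. Each sum has at most one nonzero term, and the sums tend to $T$ and $T'$ as $q\to\infty$. So every annulus $\mathcal A(e^{-T},e^{T'})$ is a limit of Jordan curve Julia sets, for every irrational rotation.

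The picture of [3], in which the Julia set shrinks onto the closure of one integrable orbit, would predict the unit circle in all these cases. Theorems 2 and 3 say exactly when that prediction holds. It can fail even for the golden mean rotation, because the multiplier at $\infty$ may pass arbitrarily close to a resonance.

Two cases remain open here. We have not treated roots of unity $\mu$. Also, when both multipliers vary with $|a|\le1<|b|$, or the reverse, we have Proposition 2 and the one-sided bound of Proposition 1, but no exact formula for the remaining radius. In that region both critical points can be attracted to the same parabolic point [23], and the proof of Lemma 4 does not apply.
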